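\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\scri}{{\mathscr I}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\bhm}{\mathfrak m}
\newcommand{\fM}{\mathfrak M}
\newcommand{\sfs}{\mathsf s}
\newcommand{\sfm}{\mathsf m}
\newcommand{\sfH}{\mathsf H}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\epsilon}
\newcommand{\dd}{\mathrm d}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Sph}{\mathbb S}
\newcommand{\Hb}{H_{\mathrm b}}
\newcommand{\ru}{{\mathrm u}}
\newcommand{\rs}{{\mathrm s}}
\newcommand{\Op}{\operatorname{Op}}
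\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\pfstep}[1]{\smallskip\noindent$\bullet$\ \textit{#1}}

\begin{document}

\title[Tame estimates on asymptotically Kerr spacetimes]{Tame estimates for linear waves on asymptotically Kerr spacetimes: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the main theorem of Hintz's paper \cite{Hin26a}. It concerns a stationary tensorial wave-type operator on a subextremal Kerr spacetime whose forward solutions may lose a fixed amount of decay, for instance because of zero energy bound states. Perturbations which decay faster than this loss obey tame estimates in weighted b-Sobolev spaces.

We replace the analysis of the model operator at punctured timelike infinity by an energy identity, and drop the spectral hypothesis which that analysis required. One explicit escape function replaces four radial point estimates. Vector fields are commuted through one global high-frequency estimate instead of through each of its microlocal constituents. Apart from standard microlocal and hyperbolic theory, we quote only published facts about trapped null geodesics on exact Kerr.
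\end{abstract}

\maketitle

\section{Introduction}

Fix a mass $\bhm>0$ and a rotation parameter $|a|<\bhm$. Put $\mu=r^2-2\bhm r+a^2$ and $\varrho^2=r^2+a^2\cos^2\theta$, and let $r_+$ be the larger root of $\mu$. In ingoing coordinates $(t_0,r,\theta,\phi)$, the dual metric function $G$ of the Kerr metric is given at the covector $\zeta=-\sigma\,\dd t_0+\xi\,\dd r+\eta$ by
\begin{equation}\label{EqG}
 \varrho^2G=\mu\xi^2+2\bigl(a\eta_\phi-(r^2+a^2)\sigma\bigr)\xi+\eta_\theta^2+\frac{(\eta_\phi-a\sigma\sin^2\theta)^2}{\sin^2\theta}.
\end{equation}
We work in $r\geq\bhm$ with the hyperboloidal coordinates $(t_*,r,\omega)$, $\omega\in\Sph^2$, of \cite[\S4.1]{Hin26a}, obtained by adding functions of $r$ to $t_0$ and $\phi$. The covector $\dd t_*$ is past timelike. For large $r$, the dual metric equals the Minkowskian one, $-2\pa_{t_*}\pa_r+\pa_r^2+r^{-2}g_{\Sph^2}^{-1}$, up to terms which are smooth in $r^{-1}$, of size $O(r^{-1})$ in the spatial components, and of size $O(r^{-2})$ in the others.

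Hintz \cite{Hin26a} showed that an estimate for a stationary wave-type operator on this spacetime implies tame estimates for its decaying perturbations. This theorem underlies the nonlinear results of that paper and enters his proof of the nonlinear stability of Kerr \cite{Hin26b}. Our purpose is to prove it with much less machinery.

\subsection{Description of the main result}

Set $t=t_*+r$. The weights at null infinity $\scri^+$, at punctured timelike infinity $\iota^+$, and at late times near the black hole are
\[
 \rho_\scri=\frac{t_*}{t},\qquad \rho_+=\frac{t}{t_*r},\qquad \rho_\cK=\frac rt.
\]
Let $\pa_\omega$ stand for the three rotation fields. We use two families of vector fields:
\[
 \text{b:}\quad t_*\pa_{t_*},\ r\pa_r,\ \pa_\omega;\qquad\qquad
 \text{e3b:}\quad \rho_\cK t_*\pa_{t_*},\ r\pa_r,\ \rho_\scri^{1/2}\pa_\omega .
\]
The letter $D$ denotes any of the e3b-fields. We write $\|u\|_k$ for the norm in $L^2(\frac{\dd t_*}{t_*}\frac{\dd r}{r}\dd\omega)$, and $[u]_k$ for the supremum norm, of the b-derivatives of $u$ of order at most $k$. The norm of $\Hb^{k,(\beta_1,\beta_2,\beta_3)}$ is $\|\rho_\scri^{-\beta_1}\rho_+^{-\beta_2}\rho_\cK^{-\beta_3}u\|_k$.

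Let $\cE$ be a vector bundle pulled back from $[\bhm,\infty]\times\Sph^2$. A \emph{stationary wave-type operator} $P_0$ on $\cE$ commutes with $\pa_{t_*}$, has principal symbol $G$, and for large $r$ has the form
\begin{equation}\label{EqP0}
 P_0=2r^{-1}\pa_{t_*}(r\pa_r+1+S)+r^{-2}A_2+r^{-3}A_1\pa_{t_*}+r^{-2}A_0\pa_{t_*}^2.
\end{equation}
Here $S$ is an endomorphism, $A_j$ has order $j$ in $r\pa_r,\pa_\omega$, and all coefficients are smooth in $(r^{-1},\omega)$. Let $\underline S$ be the least real part of an eigenvalue of $S|_{r=\infty}$.

The hypothesis on $P_0$ involves variable orders. An \emph{admissible order} $\sfs_0$ is a smooth, stationary, even function on the cosphere bundle, smooth up to $r=\infty$, which does not increase along future-directed null geodesics. It is constant on a region $r\leq r_\Gamma$ containing the horizon and the trapped set, and near the radially incoming and the radially outgoing null directions at $r=\infty$. The first two constants must lie above, and the third below, certain thresholds \cite[Definition~5.11]{Hin26a}. We use only that these thresholds are finite, locally uniformly in $P_0$.

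Write $\|u\|_{(\sfs_0;k),(\alpha,\alpha')}$ for the sum of the norms of the b-derivatives of order at most $k$ of $r^\alpha\rho_\cK^{-\alpha'}u$ in the Sobolev space of order $\sfs_0$ defined by the frame $r\pa_{t_*},r\pa_r,\pa_\omega$ and the Kerr volume density.

\begin{definition}[Admissibility]\label{DefAdm}
Let $\aleph,\delta\geq0$ and $\beta_+\in\mathbb R$. We call $P_0$ \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] (Trapping.) Let $\Gamma$ be the trapped set in the future light cones, and $\nu>0$ its normal expansion rate under $H_G$ (see \S\ref{SsDyn}). Let $S_{\rm sub}=-iH_G+\sigma_{\rm sub}(P_0)$. For some stationary inner product of degree $0$ on the pullback of $\cE$ to phase space, $\frac1{2i}(S_{\rm sub}-S_{\rm sub}^*)<\frac12\nu$ on $\Gamma$.
\item[(A2)] (Stationary estimate.) There is $d_\aleph\in\mathbb N_0$ such that, for all admissible orders $\sfs_0$, all $k\in\mathbb N_0$, and all $f$ supported in $t_*\geq1$, the forward solution of $P_0u=f$ satisfies
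\[
 \|u\|_{(\sfs_0-d_\aleph;k),(\beta_+-2-\delta,-\aleph)}\leq C_k\|f\|_{(\sfs_0;k),(\beta_+,0)}.
\]
\end{enumerate}
\end{definition}

Let $\Omega_*=\{t_*\geq\mathfrak t(r,\omega)\}$, where $\mathfrak t\geq1$ is bounded together with all its b-derivatives. On $\Omega_*$ we consider
\begin{equation}\label{EqP}
 P=P_0+\rho_\scri\rho_+^{2+\delta}\rho_\cK^\aleph\bigl(t^{-\ell}Q_2+t_*^{-\ell}Q_1\bigr),\qquad 0<\ell\leq\tfrac12.
\end{equation}
Here $Q_j$ is a differential operator of order $j$ in the fields $D$, and the second order coefficients of $Q_2$ are real scalars. Let $[Q]_k$ be the sum of the norms $[\,\cdot\,]_k$ of all coefficients over $\Omega_*$.

\begin{thm}[Tame estimates for forward solutions]\label{ThmMain}
Let $P_0$ be admissible and $\beta_+<\beta_\scri<1+\underline S$. There are $d\in\mathbb N$ and $\eps_0>0$, independent of $\ell$, with the following property. Let $k\in\mathbb N_0$, $[Q]_0<\eps_0$ and $[Q]_{k+d}<\infty$, and suppose that $\{t_*=\mathfrak t\}$ is spacelike for $P$. Then for every $f\in\Hb^{k+d,(\beta_\scri+1,\beta_++2,\frac12)}$ supported in $\Omega_*$, the forward solution of $Pu=f$ satisfies
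\begin{equation}\label{EqMain}
 \|u\|_{\Hb^{k,(\beta_\scri,\beta_+-\delta,\frac12-\aleph)}}\leq C_k\Bigl(\|f\|_{\Hb^{k+d,(\beta_\scri+1,\beta_++2,\frac12)}}+[Q]_{k+d}\|f\|_{\Hb^{d,(\beta_\scri+1,\beta_++2,\frac12)}}\Bigr).
\end{equation}
The constant $C_k$ depends on $Q$ only through an upper bound for $[Q]_d$. The solution depends continuously on $(Q,f)$ if the norm on the left is weakened by one derivative and by any $\eps>0$ in each weight.

The same $d$ and $\eps_0$ work for all admissible operators near $P_0$, including those with nearby Kerr parameters. The $C_k$ are uniform over compact families of these in which the constants in {\rm(A2)} are uniform.
\end{thm}

\begin{rmk}[Comparison with the original statement]
Theorem~\ref{ThmMain} contains \cite[Theorem~11.1]{Hin26a}, whose weights are $\alpha_\scri=\beta_\scri-\frac32$ and $\alpha_+=\beta_+-2$.
\begin{enumerate}
\item \textit{Perturbations.} Since $\rho_\scri\rho_+\rho_\cK=t^{-1}$ and $\rho_+\rho_\cK=t_*^{-1}$, the perturbations allowed there have the form \eqref{EqP} with $\ell=\min(\ell_\scri,\ell_+-\delta,\ell_\cK-\aleph)$. Their terms $p_0,\tilde p_1$ belong to $Q_1$ and need not be triangular. Both domains used there are of our type.
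\item \textit{Admissibility.} We omit the hypothesis of transition face admissibility. Allowing $d_\aleph>0$ covers the relaxed version of the theorem. Condition (A1) is the pointwise form of trapping admissibility, with both sides computed for the same normalization of the principal symbol.
\item \textit{Nearby models.} These must themselves be admissible, as in \cite[Definition~5.18]{Hin26a}, since a perturbation can turn a bound state into a growing mode. Verifying admissibility for a particular operator is a separate problem, which we do not revisit.
\end{enumerate}
\end{rmk}

\subsection{Elements of the proof}

From \cite{Hin26a} and its predecessor \cite{Hin23} we take the e3b-frame and the overall plan: prove a high-frequency estimate for $P$, and bound its error term using $P_0$. The proofs differ as follows.
\begin{enumerate}
\item (Null infinity.) The spaces in (A2) are not adapted to $\scri^+$. In \cite[\S10]{Hin26a}, one first solves near $\scri^+$ with an auxiliary operator and then corrects using (A2). We keep this scheme but change the auxiliary operator. The original one retains the full dilation-invariant model at $\iota^+$. Its inversion uses the 0-calculus, the semiclassical cone calculus, the transition face operators, and waves on a cone. We instead continue $P_0$ from a small neighborhood of $\scri^+$ as a damped wave operator on $\mathbb R^{1+1}\times\Sph^2$, which one energy identity inverts. The multiplier is essentially that of Hintz--Vasy \cite{HV23}. The modification creates spurious singularities, but these are outgoing, and (A2) requires little regularity of an outgoing source. Compare the gluing method of Datchev--Vasy \cite{DV12}.
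\item (Radial sets.) Let $q$ be the radial velocity of a light ray as seen by an observer moving along the scaling vector field. On Minkowski space, $\dot q=1-q^2$. The function $-Cq(2-R/r)$ then handles the four radial sets over $\iota^+$ and $\scri^+$ at once. This combines the radial estimates of \cite{Mel94,Vas13} with a global escape function in the spirit of \cite{FS11}.
\item (Higher regularity.) Our high-frequency estimate loses a derivative, but with an arbitrarily small constant. So commutator terms of order zero can be absorbed globally. No microlocal estimate needs a separate b-regular or tame version, and we need no calculus with b-regular coefficients. The commuted system has the form familiar from module regularity \cite{HMV04}, and at the horizon we use the red-shift commutator of \cite{DR11}.
\item (Trapping.) The small constant is the analogue of Dyatlov's $o(h^{-2})$ resolvent bound \cite{Dya16}, and we follow his argument. Its extension to time-dependent metrics is due to Hintz \cite{Hin21} and is quoted in \cite{Hin26a}. We prove the version we need. It requires only the unstable manifold of the perturbed flow.
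\end{enumerate}
All our estimates are a priori estimates for smooth functions. This also removes the regularization of commutants and the solvability theory in spaces of variable order.

A different line of work obtains estimates on perturbations of Kerr from local energy decay \cite{MTT12,MS24,Sze26}; see \cite{HK26} for a recent physical space approach on exact Kerr. These papers treat the scalar or Teukolsky equations rather than general admissible operators.

\subsection{Outline}

We set up notation in \S\ref{SSetup} and prove energy estimates in \S\ref{SEnergy}. The high-frequency estimate is in \S\ref{SMicro}, and the estimate for $P_0$ is in \S\ref{SStat}. They are combined in \S\ref{STame}.

\section{Geometric and analytic setup}\label{SSetup}

Until \S\ref{SsProof}, we assume that the coefficients of $Q_1,Q_2$ are smooth and compactly supported in $\{t_*\geq1\}$, and that all functions are smooth and supported in $\{t_*\geq1\}$. We work on $\{t_*>\frac12,\ r\geq\bhm\}$ and differentiate sections with a stationary connection which is smooth up to $r=\infty$. Constants in $\lesssim$ may depend on $k$, $\ell$, and an upper bound for $[Q]_{d_0}$. The integer $d_0$ will be increased finitely many times, independently of $k,\ell,Q$. Fix radii $\bhm<r_0<r_1<r_2<r_3<r_+$.

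\subsection{The conjugated operator}

Put
\[
 \Theta=\rho_\scri^{-1}\rho_+^{-2}=t_*r^2/t,\qquad w=\rho_\scri^{\beta_\scri}\rho_+^{\beta_+-\delta}\rho_\cK^{\frac12-\aleph},\qquad \varpi=\rho_+^\delta\rho_\cK^\aleph,
\]
\begin{equation}\label{EqL}
 L_0=w^{-1}\Theta P_0w,\qquad L=w^{-1}\Theta Pw=L_0+\varpi\bigl(Q_2t^{-\ell}+Q_1t_*^{-\ell}\bigr).
\end{equation}
We have moved weights past the $Q_j$, which changes only their lower order coefficients, and changes $[Q]_k$ by at most a constant factor. For $u=wv$, the estimate \eqref{EqMain} becomes
\begin{equation}\label{EqGoal}
 \|v\|_k\leq C_k\bigl(\|h\|_{k+d}+[Q]_{k+d}\|h\|_d\bigr),\qquad h=\varpi^{-1}Lv.
\end{equation}

By \eqref{EqP0}, $L_0$ has order two in the fields $D$, and its coefficients have bounded b-derivatives. In this frame its principal symbol $p_0=\Theta G$ is uniformly nondegenerate and differs from its Minkowskian counterpart by $O(r^{-1})$. The principal symbol $p$ of $L$ is $p_0+O(t^{-\ell})$.

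Near $\scri^+$ we use $x=(t_*/r)^{1/2}$, $D_1=t_*\pa_{t_*}$ and $D_2=r\pa_r$. There $\Theta=t_*r(1+O(x^2))$ and $r^{-1}\leq2x^2$, so
\begin{equation}\label{EqScri}
 L=2(D_1+c_+)(D_2+B)+x^2\Delta+E,\quad c_+=\beta_\scri-\beta_++\delta,\quad B=1+S|_{r=\infty}-\beta_\scri .
\end{equation}
The error $E$ is the sum of $\varpi Q_1t_*^{-\ell}$ and of a second order operator in $D$ with real scalar principal symbol and coefficients $O(x^{2\ell})$. The spectrum of $B$ has positive real part. We choose the inner product on $\cE$ so that $B+B^*>0$; the norm $(\int_0^\infty|e^{-sB}e|^2\dd s)^{1/2}$ does this. Then $\Delta=\nabla^*\nabla$ for a unitary connection over $\Sph^2$.

Conjugating $L$ by $\varpi$ or by $t_*^\ell$ replaces $c_+$ by $c_+-\delta$ or $c_++\ell$. Both are positive, so everything deduced from \eqref{EqScri} also applies to $\varpi^{-1}L_0\varpi$ and $t_*^{-\ell}Lt_*^\ell$.

\subsection{Function spaces}

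The Riemannian metric $(\rho_\cK t_*)^{-2}\dd t_*^2+r^{-2}\dd r^2+\rho_\scri^{-1}g_{\Sph^2}$ has bounded geometry; we denote its dual norm by $|\zeta|$. We use the associated uniform symbol classes $S^m$ and operator classes $\Psi^m$ \cite{Shu92}, with kernels supported as close to the diagonal as needed. Only the symbol calculus, elliptic estimates, the sharp G\aa rding inequality for systems, and real principal type propagation will be used; see \cite[Chapter~18]{Hor} and \cite[Appendix~E]{DZ19}. The constants in these results involve finitely many seminorms, and \emph{their number depends only on the orders}.

Let $|v|_\sfm$ be the Sobolev norm of variable order $\sfm\in S^0$, with $|v|_0=\|v\|_0$. At $r=\bhm$ we use restriction norms. As usual, variable orders involve symbols of type $(1-\eps,\eps)$. For a conic set $O$ over $r\geq r_0$, put $|v|_{\sfm,O}=|\Op(\chi_O)v|_\sfm$, where $\chi_O$ cuts off to a uniform conic neighborhood of $O$. In an inequality, the neighborhoods on the right may be prescribed, and those on the left are then taken small enough.

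Let $\psi(r)\geq0$ equal $1$ for $r\leq3\bhm$ and $0$ for $r\geq4\bhm$. Define the modified scaling field and the mixed norms
\[
 Z=t_*\pa_{t_*}+(1-\psi)r\pa_r,\qquad |v|_{\sfm;k}=\sum_{j\leq k}|V^jv|_\sfm,
\]
where $V^j$ runs over all products of $j$ factors $Z$ or $D$. The commutator $[Z,D]$ has order one in $D$, and $|v|_{\sfm+1;k-1}\lesssim|v|_{\sfm;k}$. Where $x$ is bounded above, $Z$ is an e3b-field, so $|v|_{\sfm;k}\sim|v|_{\sfm+k}$. Where $x$ is bounded below, the fields $V$ span the b-fields, and the fields $D$ are equivalent to the frame in (A2). Comparing weights and densities, (A2) therefore gives
\begin{equation}\label{EqHyp}
 |\chi v|_{\sfs_0-d_\aleph;k}\lesssim|\varpi^{-1}L_0v|_{\sfs_0;k}
\end{equation}
whenever $L_0v$ and the cutoff $\chi(x)$ vanish for $x$ below some fixed positive number.

We will use the interpolation inequality $|v|_{\sfm-c}\leq\eps|v|_\sfm+C_\eps|v|_{-M}$ for $c>0$, and its analogue for $\|\cdot\|_k$. Logarithmic convexity of the b-norms gives
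\begin{equation}\label{EqConvex}
 [g]_{m+i}\|v\|_{n-i}\lesssim[g]_m\|v\|_n+[g]_{m+n}\|v\|_0,\qquad 0\leq i\leq n.
\end{equation}

\subsection{Phase space dynamics}\label{SsDyn}

Let $\Sigma=\Sigma^+\cup\Sigma^-$ and $\Sigma_0=\Sigma_0^+\cup\Sigma_0^-$ be the characteristic sets of $p$ and $p_0$, labeled so that $\pm H_p$ is future-directed on $\Sigma^\pm$. For $\cL\in\Psi^2$ with principal symbol $p$, define near $\Sigma^\pm$
\[
 \sfH=\pm|\zeta|^{-1}H_p,\qquad \gamma=\pm|\zeta|^{-1}\sigma_1\bigl(\tfrac1{2i}(\cL-\cL^*)\bigr).
\]
Thus $\gamma$ is the growth rate of amplitudes along rays. We freely replace $|\zeta|$ here by an equivalent symbol.

\pfstep{Null infinity.} Let $i\tau_j$ be the symbol of $D_j$. Without $E$, the operator \eqref{EqScri} has $p=-2\tau_1\tau_2+x^2|\eta|^2$, and its imaginary part has the symbol $(B+B^*)\tau_1+2c_+\tau_2$. Both $\tau_j$ are nonpositive on $\Sigma^+$. So there are $x_0,c,\gamma_0>0$, depending only on $P_0$ and the weights, such that for $\cL=L$, small $\eps_0$, and large $t$,
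\begin{equation}\label{EqGamma}
 \gamma<\gamma_0\quad\text{on }\Sigma,\qquad \gamma<-2c\quad\text{on }\Sigma\cap\{x\leq x_0\}.
\end{equation}

\pfstep{Large $r$.} With $\pa_r$ taken at fixed $(t_*,\omega)$, define
\[
 \vartheta=1+\frac{\zeta(\pa_r)}\sigma,\qquad
 q=\frac{\zeta(t_*\pa_{t_*}-t\pa_r)}{\zeta(Z)}=\frac{\vartheta-\rho_\cK}{1-\rho_\cK\vartheta},\qquad
 \lambda=\rho_\cK|\zeta(Z)|.
\]
The field $\rho_\cK Z$ is a uniformly timelike e3b-field for large $r$. Hence, near $\Sigma$, $\lambda\in S^1$ is elliptic and $q\in S^0$. Along a Minkowskian null geodesic, $\dd r/\dd t=\vartheta$, $r\,\dd\vartheta/\dd t=1-\vartheta^2$, and $\zeta(Z)=-\sigma(t-r\vartheta)$ is constant. With the normalization
\[
 \sfH=\pm\frac{1+\rho_\cK}{2\lambda}H_p=\frac{r(t^2-r^2)}{t(t-r\vartheta)}\frac{\dd}{\dd t},
\]
this gives
\begin{equation}\label{EqFlow}
\begin{aligned}
 \sfH q&=1-q^2,&\qquad \sfH\log\lambda&=q(1-\rho_\cK^2),\\
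 \sfH\log r&=q+\rho_\cK,& \sfH\log x&=-\tfrac12q(1+\rho_\cK).
\end{aligned}
\end{equation}
For our $p$, the identities \eqref{EqFlow} hold on $\Sigma$ up to errors $O(r^{-1}+t^{-\ell})$.

\pfstep{The ergoregion.} By \eqref{EqG}, on $\Sigma_0\cap\{\sigma=0\}$ we have $r\leq2\bhm$ and $\xi\neq0$. Since the ingoing coordinate field $\pa_r$ is past null, we also have
\begin{equation}\label{EqRed}
 \pm\xi\geq0\ \text{ on }\Sigma_0^\pm,\qquad H_{\varrho^2G}\,\xi=-\mu'\xi^2+4r\sigma\xi,\qquad \mu'=2(r-\bhm).
\end{equation}

\pfstep{Trapping.} We quote the following facts about exact subextremal Kerr from Dyatlov \cite[\S\S2.2 and~3.2]{Dya15}. They hold in each of $\Sigma_0^\pm$.
\begin{enumerate}
\item[(K1)] The trapped set $\Gamma$ is a smooth manifold, compact modulo time translations and dilations, and $\pm\sigma>0$ on it. A ray which remains in a compact subinterval of $r_+<r<\infty$ in the past, resp.\ future, converges to $\Gamma$. Such rays form the sets $\Gamma^\ru$, resp.\ $\Gamma^\rs$.
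\item[(K2)] Near $\Gamma$, these sets are transversal hypersurfaces of $\Sigma_0$ meeting in $\Gamma$. They have smooth stationary defining functions $\phi^\ru,\phi^\rs$ of degree $0$, with $\{\phi^\ru,\phi^\rs\}\neq0$ on $\Gamma$. On $\Sigma_0^+$ we have $H_G\phi^\ru=-\nu^\ru\phi^\ru$ and $H_G\phi^\rs=\nu^\rs\phi^\rs$, where $\nu:=\min(\nu^\ru,\nu^\rs)>0$.
\item[(K3)] The linearized flow on $T\Gamma$ grows at most like $C_\eps e^{\eps|t_*|}$, for each $\eps>0$.
\end{enumerate}

\begin{lemma}[The past of a Kerr ray]\label{LemmaPast}
Let $R$ be large and $c_0>0$. A past-directed ray in $\Sigma_0$ starting in $r_1\leq r\leq2R$ remains in $r\geq r_1$, and has $\vartheta<\frac18$ wherever $r>2R$. It enters $\{r>2R,\ \vartheta<-\frac34\}$, or it enters $\{r<3\bhm,\ |\sigma|<c_0|\xi|\}$, or it lies in $\Gamma^\ru$.
\end{lemma}
\begin{proof}
For $r\geq R$, the Minkowskian equations for $r$ and $\vartheta$ hold up to $O(R^{-1})$. So $r$ increases forever once $\vartheta\geq\frac18$, and a past-directed ray which reaches $r=3R$ satisfies the first alternative.

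On $\Sigma_0\cap\{r\leq r_+\}$, $r$ strictly decreases to the future, except at multiples of $\dd r$ over $r=r_+$, where $\sigma=0$. If the first two alternatives fail, then $r\leq3R$ and $|\sigma|\geq c|\zeta|$ along the ray. It therefore eventually stays in $r_++c'\leq r\leq3R$, and (K1) applies.
\end{proof}

\section{Energy estimates}\label{SEnergy}

\subsection{A damped model near null infinity}

\begin{lemma}[Solvability near $\scri^+$]\label{LemmaScri}
Let $\eps_0$ be small. Given $m\in\mathbb N$, let $x_1>0$ be small. There is an operator $\tilde L$ on $\{t_*>\frac12,\ r>0\}\times\Sph^2$, equal to $L$ for $x\leq x_1$, with the following property. If $h$ is supported in $\{t_*\geq1,\ x\leq x_1\}$, then the forward solution of $\tilde Lv=h$ is supported in $t_*\geq1$ and satisfies
\begin{equation}\label{EqScriEst}
 \|D^{\leq1}v\|_j\lesssim\|h\|_j+[Q]_{j+2}\|t_*^{-\ell}v\|_0,\qquad j\leq m.
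\end{equation}
The last term is absent for $j=0$.
\end{lemma}
\begin{proof}
Let $\tilde x=x_1g(x/x_1)$, where $g$ is nondecreasing, $g(y)=y$ for $y\leq2$, and $g=3$ for large $y$. Let $\chi$ be a cutoff equal to $1$ on $[0,1]$ and supported in $[0,2]$. Set
\[
 N=2(D_1+c_+)(D_2+B)+\tilde x^2\Delta,\qquad \tilde L=N+\chi(x/x_1)E.
\]
In this lemma, $D$ stands for $D_1,D_2,\tilde x\pa_\omega$. The function $t_*r$ is a time function for $\tilde L$. The covector $\dd t_*$ is causal for $t_*\leq1$, and $\dd r$ is null for $r\leq1$. Thus $v$ is supported in $\{t_*\geq1,\ r\geq1\}$, where the sets $\{t_*r\leq T\}$ are compact.

\pfstep{The case $j=0$.} Put $v_1=(D_1+c_+)v$, $v_2=(D_2+B)v$ and $v_3=\tilde x\nabla v$. Since $(D_1+D_2)\tilde x=0$, we have the following identities, with norms and pairings in $L^2(\Sph^2)$:
\begin{align*}
 \Re\la Nv,v_1+v_2\ra&=D_2|v_1|^2+D_1|v_2|^2+\tfrac12(D_1+D_2)|v_3|^2+\tilde x\Re\la v_3,(\nabla B)v\ra\\
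 &\qquad+2\Re\la Bv_1,v_1\ra+2c_+|v_2|^2+\Re\la(c_++B)v_3,v_3\ra,\\
 \Re\la v_1,v\ra&=\tfrac12D_1|v|^2+c_+|v|^2.
\end{align*}
Add a small multiple of the second identity to the first, and integrate over $\{t_*r\leq T\}$. For small $x_1$, both the bulk term and the boundary term are positive definite in $D^{\leq1}v$.

The principal symbol of $E$ is real and scalar. After the usual integration by parts, $\Re\la\chi Ev,v_1+v_2\ra$ therefore contributes bulk and boundary terms of size $O(x_1^{2\ell}+\eps_0)|D^{\leq1}v|^2$, which we absorb. This proves the case $j=0$, uniformly in $T$.

\pfstep{Induction on $j$.} Let $W$ denote b-fields. Then
\[
 [W,\tilde L]=O(x_1^{2\ell})D^{\leq1}W+O(1)D^{\leq1},
\]
because $\tilde x^2\pa_\omega^2=\tilde x\,(\tilde x\pa_\omega)\pa_\omega$ and every $D$ is a b-field. Apply the case $j=0$ to $W^jv$. The single commutators are bounded by $C_j(x_1^{2\ell}\|D^{\leq1}v\|_j+\|D^{\leq1}v\|_{j-1})$, and we absorb the first term. The multiple commutators are bounded by a multiple of $\|D^{\leq1}v\|_{j-1}$. Running this induction on $\{t_*r\leq T\}$ and letting $T\to\infty$ shows that the left side of \eqref{EqScriEst} is finite when $\|h\|_j$ is.

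Now repeat it on the whole space. A term with $i\geq3$ derivatives on a coefficient of $Q$ is bounded by $[Q]_i\|t_*^{-\ell}v\|_{j+2-i}$. By \eqref{EqConvex}, this is $\lesssim\|v\|_{j-1}+[Q]_{j+2}\|t_*^{-\ell}v\|_0$.
\end{proof}

Let $\chi(x)$ equal $1$ near $0$ and be supported in $x\leq x_1$, and let $\chi^\sharp\in C_c^\infty((0,\infty))$ equal $1$ on the support of $\chi'$. For any $v$, the function $\chi v$ is a forward solution for $\tilde L$. So
\begin{equation}\label{EqCut}
 \|\chi v\|_j\lesssim\|\chi Lv\|_j+\|\chi^\sharp v\|_{j+1}+[Q]_{j+2}\|t_*^{-\ell}v\|_0,
\end{equation}
again without the last term if $j=0$ or $Q=0$.

\subsection{Bounded times and the black hole interior}

We need two instances of the standard energy estimate for principally scalar hyperbolic systems.

Let $\tilde r$ be a smoothing of $\max(r,R)$, with $R$ large, and put $\tau=t_*(t_*+2\tilde r)$. Its differential is a nonnegative combination of $\dd t_*$ and, for large $r$ only, of $\dd t$. For $r\geq R+1$ we have $\tau=t^2-r^2$. So $\dd\tau$ is timelike, uniformly in the e3b-frame. For small $\eps_0$, $\tau$ is then a time function for $L$ which is proper on $\{t_*\geq1\}$. Energy estimates on its compact sublevel sets, together with \eqref{EqConvex}, give
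\begin{equation}\label{EqLocal}
 \|v\|_{H^{j+1}(\{t\leq T\})}\leq C_{j,T}\bigl(\|Lv\|_j+[Q]_{j+2}\|Lv\|_0\bigr).
\end{equation}

In $r\leq r_3$, the function $-r$ is uniformly a time function. Hence, for $s\in\mathbb N$ and any first order matrix differential operator $A$ with coefficients bounded in $C^s$,
\begin{equation}\label{EqInner}
 \|U\|_{H^s(r\leq r_3)}\lesssim\|(L+A)U\|_{H^{s-1}(r\leq r_3)}+\|U\|_{H^s(r_2\leq r\leq r_3)}.
\end{equation}
These norms use the fields $D$ and the density of $\|\cdot\|_0$.

\section{Microlocal regularity control}\label{SMicro}

\subsection{Order function and escape function}\label{SsEscape}

Let $\chi_0$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Let $\psi_1\in S^0$ be a cutoff equal to $1$ near $\Sigma_0$, with $|q|\leq2$ on its support for large $r$. For constants $s\in\mathbb N$, $C_0$ and $R$, define
\[
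 \sfs=s-2s\,\psi_1\chi_0(4q)\chi_0(r/R-2),\qquad \varphi=-C_0\,q\,(2-R/r).
\]
Thus $\sfs=s$ unless $r>3R$ and $q>\frac14$. Near $\Sigma$, we have $\sfs=-s$ if $r\geq4R$ and $q\geq\frac12$. By \eqref{EqFlow}, $\sfH\sfs\leq0$ near $\Sigma$ when $R$ and $t$ are large.

We claim that the constants can be chosen so that, for large $t$ and all $\kappa\in[0,2]$,
\begin{equation}\label{EqEscape}
 (\sfm-\kappa)\sfH\log\lambda+\sfH\varphi+\gamma\leq-c\qquad\text{on }\Sigma\cap\{r\geq R\}.
\end{equation}
This is to hold for $\sfm=\sfs$, and also for $\sfm=s+1$ on the subset $q\leq0$. Indeed, the Minkowskian identities \eqref{EqFlow} give
\[
 \sfH\varphi\leq-C_0\Bigl(J-\frac Rt\Bigr),\qquad J=1-q^2+q^2\frac Rr\geq0.
\]
If $|q|\geq\frac12$ and $r\geq4R$, the first term in \eqref{EqEscape} is at most $-\frac12(s-2)(1-\rho_\cK^2)$. For large $s$ this dominates $\gamma_0$ in $x\geq x_0$, while $\gamma<-2c$ in $x\leq x_0$. At all other points $J\geq\frac14$, so a large $C_0$ suffices. The choices of $s$ and $C_0$ do not depend on $R$. Taking $R$ and then $t$ large disposes of the error terms.

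Over $r<3\bhm$, on $\Sigma\cap\{r\geq r_0,\ |\sigma|\leq2c_0|\xi|\}$, formula \eqref{EqRed} gives $\sfH\log|\xi|\leq-c'$ for small $c_0$ and large $t$. We take $s$ so large that
\begin{equation}\label{EqEscapeHor}
 (s-2)\sfH\log|\xi|+\gamma\leq-c
\end{equation}
there. One more lower bound on $s$ appears in \S\ref{SStat}. All of them depend only on $P_0$ and the weights. Finally, put $M=s+5+d_\aleph$.

\begin{prop}[High-frequency estimate with a small constant]\label{PropHigh}
Given $\eps,K>0$ and $N\in\mathbb N$, there are $T,C$ such that the following holds. Let $[Q]_{d_0}\leq K$. Let $A\in\Psi^1$ act on $\cE^N$, with a fixed finite number of its seminorms, depending only on $M$, bounded by $K$, and with
\begin{equation}\label{EqSign}
 \pm\Im\sigma_1(A)\leq Kt^{-\ell}|\zeta|\qquad\text{on }\Sigma^\pm.
\end{equation}
Then every $v$ supported in $t\geq T$, all of whose norms are finite, satisfies
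\[
 |v|_{\sfs,\{r\geq r_1\}}\leq\eps\bigl(|(L+A)v|_{\sfs,\{r\geq r_0\}}+|v|_\sfs\bigr)+C|v|_{-M}.
\]
\end{prop}

By \eqref{EqSign}, the inequalities \eqref{EqEscape} and \eqref{EqEscapeHor} remain true for $L+A$ when $t$ is large, with a smaller $c$.

\subsection{A commutator lemma and the unstable manifold}

\begin{lemma}[Positive commutator estimate]\label{LemmaComm}
Let $\cL\in\Psi^2$ have principal symbol $p$. Let $F_j,\sfm,\varphi\in S^0$ be finitely many real symbols, let $0<\lambda\in S^1$ be elliptic, and set $O_b=\Sigma\cap\{F_j\leq b\text{ for all }j\}$. The symbols need only be defined near $O_1$. Let $O'\subset O_1$, and assume that for some $c>0$:
\begin{enumerate}
\item[(i)] $\sfH F_j\geq c$ on $(O_1\setminus O')\cap\{F_j\geq0\}$;
\item[(ii)] $\sfH\sfm\leq0$ near $O_1$;
\item[(iii)] $(\sfm-\kappa)\sfH\log\lambda+\sfH\varphi+\gamma\leq-c$ on $O_1$, for all $\kappa\in[0,2]$.
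\end{enumerate}
Then $|v|_{\sfm,O_0}\lesssim|\cL v|_{\sfm-1,O_1}+|v|_{\sfm,O'}+|v|_{\sfm-1,O_1}+|v|_{-M}$.
\end{lemma}
\begin{proof}
Let $0\leq b<b'\leq1$. Let $\chi$ be the product of a cutoff to a small neighborhood of $\Sigma^\pm$ and of nonincreasing functions of the $F_j$ which pass from $1$ to $0$ within $(b,b')$. Put $g=\chi e^\varphi\lambda^{\sfm-1/2}$. Then
\[
 \pm2\Im\la\Op(g)\cL v,\Op(g)v\ra=\la\mathcal Cv,v\ra,\qquad \sigma(\mathcal C)=|\zeta|(\sfH g^2+2\gamma g^2).
\]
By (i)--(iii), for $\lambda\geq1$ this symbol is at most $-c|\zeta|g^2$, apart from terms of order $2\sfm$ supported near $O'$ or away from $\Sigma$. The sharp G\aa rding inequality, the elliptic estimate and Cauchy--Schwarz give the claim for $O_b,O_{b'}$ in place of $O_0,O_1$, but with the error $|v|_{\sfm-1/3,O_{b'}}$. Apply this twice more, with orders $\sfm-\frac13$ and $\sfm-\frac23$ and with larger $b,b'$.
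\end{proof}

Near the trapped set we treat only $\Sigma^+$, since $\zeta\mapsto-\zeta$ exchanges the two cones. We normalize $\sfH=\sigma^{-1}H_p$ and rescale $\nu^\ru,\nu^\rs,\nu$ accordingly. A future null covector is determined by its spatial part. So we may identify $\Sigma^+$ with $\Sigma_0^+$, and extend functions from it independently of $\sigma$.

\begin{lemma}[Perturbed unstable manifold]\label{LemmaUnst}
Fix $j\in\mathbb N$. On a fixed neighborhood of $\Gamma$, for $t_*\geq T$ with $T$ large, there are smooth functions $\phi_T,\nu_T$ of degree $0$ with $\sfH\phi_T=-\nu_T\phi_T$ on $\Sigma^+$. As $T\to\infty$, we have $\phi_T\to\phi^\ru$ and $\nu_T\to\nu^\ru$ in the uniform $C^j$-norm, uniformly for bounded $[Q]_{j+3}$.
\end{lemma}
\begin{proof}
We use Hadamard's graph transform \cite{HPS77}. Parametrize the flows by $t_*$. On the spatial cosphere bundle they are generated by the Kerr field $\mathsf W_0$ and by a time-dependent field $\mathsf W=\mathsf W_0+O(T^{-\ell})$ in $C^{j+2}$. Let $\mathcal N=\Gamma^\ru\cap\{|\phi^\rs|\leq\delta_0\}$, and consider graphs $\{\phi^\ru=F\}$ over $\mathcal N$. Both fields point out of $\mathcal N$ at its boundary. So for a fixed time $T_0$, their flows map a $C^1$-small graph onto a graph which covers $\mathcal N$.

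The time $T_0$ flow of $\mathsf W_0$ acts smoothly on $(j+2)$-jets of graphs and preserves the zero graph. Its linearization there is
\[
 F\mapsto\bigl(e^{-\int\nu^\ru}F\bigr)\circ e^{-T_0\mathsf W_0},
\]
where the integral is along the trajectory and is at least $cT_0$. On jets this map is block triangular. Over points of $\Gamma$, its diagonal blocks have norm at most $C_\eps e^{(\eps-c)T_0}$ by (K2) and (K3). Choose $T_0$ large, then rescale the norms of the derivatives of different orders, and then choose $\delta_0$ small. In this way the linearization has norm at most $\frac14$ over $\mathcal N$.

Hence each time $T_0$ step of the flow of $\mathsf W$ sends a small graph $F$ to a graph $F'$ with
\[
 \|F'\|_{C^{j+2}}\leq\tfrac12\|F\|_{C^{j+2}}+CT^{-\ell}.
\]
Starting from $F=0$ at $t_*=T$, we obtain an invariant graph $F(t_*,\cdot)$ of size $O(T^{-\ell})$ for all $t_*\geq T$. The invariance equation gives the same bound for its time derivatives. Put $\phi_T=\phi^\ru-F$. Then $\sfH\phi_T$ vanishes where $\phi_T$ does, and we let $\nu_T=-\sfH\phi_T/\phi_T$.
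\end{proof}

\subsection{Proof of Proposition~\ref{PropHigh}}

Suppose the proposition fails. Then there are operators $\cL_n=L_n+A_n$ as in the statement, and $v_n$ supported in $t\geq n$, with
\[
 |\cL_nv_n|_{\sfs,\{r\geq r_0\}}+|v_n|_\sfs=1,\qquad |v_n|_{-M}\to0,\qquad |v_n|_{\sfs,\{r\geq r_1\}}\geq\eps.
\]
By interpolation, both terms of the sum tend to $0$ when their order is lowered by any positive amount. Elliptic estimates control $v_n$ to order $\sfs+2$ away from $\Sigma$. For bounded $r$, the flows converge to the Kerr flow and $q-\vartheta\to0$. Neighborhoods in such regions are understood to be stationary.

\pfstep{Step 1. One extra derivative away from $\Gamma^\ru$.} Apply Lemma~\ref{LemmaComm} twice, with $\sfm=s+1$ and $O'=\emptyset$. The first time, over $r<3\bhm$, take
\[
 F_1=\frac{\sigma^2}{c_0^2\xi^2}-1,\qquad F_2=\frac{r_1-r}{r_1-r_0},\qquad \lambda=|\xi|,\qquad\varphi=0.
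\]
The hypotheses follow from \eqref{EqRed}, \eqref{EqEscapeHor}, and the decrease of $r$ inside the black hole. The second time, take $F_1=2R/r-1$ and $F_2=4q+2$, with $\lambda,\varphi$ as in \S\ref{SsEscape}. The hypotheses follow from \eqref{EqFlow} and \eqref{EqEscape}.

In both cases $\sfs=s$ near $O_1$, so $|v_n|_{s+1,O_0}$ is bounded. By Lemma~\ref{LemmaPast}, every point of $\Sigma_0\setminus\Gamma^\ru$ over $r_1\leq r\leq2R$ is reached from one of these two regions by a ray near which $\sfs=s$. Propagation of regularity shows that $|v_n|_{s+1}$ is microlocally bounded near every such point.

\pfstep{Step 2. An auxiliary equation at $\Gamma$.} Conjugation by an elliptic operator of order $0$ with stationary symbol $g$ replaces $S_{\rm sub}$ by $gS_{\rm sub}g^{-1}$; cf.\ \cite{Hin17}. Up to $O(t^{-1})$, our weights and density only rescale $S_{\rm sub}$ and conjugate it by a stationary scalar. By (A1) and \eqref{EqSign}, we may therefore assume in Steps 2 and 3 that near $\Gamma$
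\[
 \gamma\leq\beta'\nu,\qquad 0<\beta'<\tfrac12 .
\]

Let $\phi_n,\nu_n$ be given by Lemma~\ref{LemmaUnst} with $T=n/2$, where $j$ depends only on $M$. Let $\Phi_n\in\Psi^1$ be a symmetric quantization of $\sigma\phi_n$, cut off near $\Gamma$. Near $\Gamma$, we have $\sfH(\sigma\phi_n)=-\tilde\nu_n\sigma\phi_n$ modulo multiples of $p$, where $\tilde\nu_n=\nu_n-\sfH\log\sigma\to\nu^\ru$. Hence, microlocally near $\Gamma$,
\[
 \bigl(\cL_n-i\Op(\sigma\tilde\nu_n)\bigr)\Phi_n\in\Psi^1\cL_n+\Psi^1,
\]
uniformly in $n$. The operator in parentheses has growth rate $\gamma-\tilde\nu_n\leq-c$.

Apply Lemma~\ref{LemmaComm} to this operator and to $\Phi_nv_n$, with $\sfm=s$, $\lambda=\sigma$, $\varphi=0$, and
\[
 F_1=(\phi^\rs/\delta_1)^2-1,\qquad F_2=(\phi^\ru/\delta_1)^2-1,\qquad O'=O_1\cap\{F_2\geq0\},
\]
for a small fixed $\delta_1$. Step 1 controls the term on $O'$. We conclude that $|\Phi_nv_n|_{s,O_0}$ is bounded.

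\pfstep{Step 3. No concentration at $\Gamma$.} After passing to a subsequence, there is a finite positive measure $\fM$ near $\Gamma$, on the cosphere bundle modulo time translations, such that
\[
 \la\Op(b\sigma^{2s})v_n,v_n\ra\to\int b\,\dd\fM
\]
for all stationary scalar $b$ of degree $0$ supported there. Positivity and the bound by $C\sup|b|$ follow from G\aa rding's inequality, since the lower order norms of $v_n$ tend to $0$. By Step 1, $\fM$ is carried by $\Gamma^\ru$.

Commute $\Op(b\sigma^{2s})$ with $\Phi_n$, commute $\Op(b\sigma^{2s-1})$ with $\cL_n$, and pass to the limit. With $\sfH_0$ denoting the limit of $\sfH$, we obtain
\begin{equation}\label{EqMeasure}
 \Bigl|\int H_{\sigma\phi^\ru}b\,\dd\fM\Bigr|\leq C\sup|b|,\qquad\quad \int(\sfH_0b+2\beta'\nu^\rs b)\,\dd\fM\geq0\quad\text{if }b\geq0.
\end{equation}
Let $\chi$ be a cutoff near $\Gamma$ which on $\Gamma^\ru$ is a nonincreasing function of $|\phi^\rs|$. In the first inequality take $b=\chi\int_0^{\phi^\rs}g$ with $g\geq0$. Since $H_{\sigma\phi^\ru}\phi^\rs\neq0$, this yields
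\[
 \int\chi\,g(\phi^\rs)\,\dd\fM\leq C\|g\|_{L^1}.
\]
In the second take $b=\chi\,(\varepsilon^2+(\phi^\rs)^2)^{-\beta}$ with $\beta'<\beta<\frac12$. Since $\sfH_0\phi^\rs=\nu^\rs\phi^\rs$, we get
\[
 (\beta-\beta')\int b\,\dd\fM\leq C\int\chi\,\varepsilon^2\bigl(\varepsilon^2+(\phi^\rs)^2\bigr)^{-\beta-1}\dd\fM\leq C\varepsilon^{1-2\beta}.
\]
Letting $\varepsilon\to0$ shows that $\fM=0$ near $\Gamma$. That is, $|v_n|_{s,\Gamma}\to0$.

\pfstep{Step 4. Conclusion.} By Step 1 and interpolation, $v_n\to0$ at order $s$ in the two source regions. By Step 3 the same holds near $\Gamma$. Lemma~\ref{LemmaPast} and propagation give $|v_n|_{s,\{r_1\leq r\leq2R\}}\to0$.

Finally, apply Lemma~\ref{LemmaComm} with $\sfm=\sfs$, the single function $F_1=2R/r-1$, and $O'=O_1\cap\{r\leq2R\}$, using \eqref{EqEscape}. It gives $|v_n|_{\sfs,\{r\geq2R\}}\to0$, a contradiction.\qed

\section{Bounds for the stationary model}\label{SStat}

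\begin{prop}[Forward solutions for $L_0$]\label{PropStat}
Let $L_0v=\varpi h$ with $h\in C_c^\infty$. Then $\|v\|_j<\infty$ for all $j$, and for $k>M$,
\[
 |v|_{-M;k}\lesssim|h|_{\sfs-2;k}+\|h\|_{k-s-4}.
\]
\end{prop}
\begin{proof}
\pfstep{An admissible order.} Let $\psi_0$ be a stationary even cutoff to a small Euclidean conic neighborhood of $\Sigma_0$. For large $r$, $|\sigma|$ is comparable to the Euclidean length of $\zeta$ on its support. Put
\[
 \sfs_0=s-2-(2s+2)\,\chi_0(r/R-1)\,\bigl[1-\psi_0\,(1-\chi_0(8\vartheta))\bigr].
\]
On $\Sigma_0$, this passes from $s-2$ to $-s-4$ as $\vartheta$ crosses $[\frac18,\frac14]$ and $r$ crosses $[2R,3R]$. Both variables increase along Kerr rays in the transition regions. So $\sfs_0$ is an admissible order if $s$ is large.

Where $\sfs<s$, we have $r>3R$ and $\frac14<q\leq2$, hence $\vartheta=\frac{q+\rho_\cK}{1+q\rho_\cK}\geq\frac14$ and $\sfs_0=-s-4$. Thus $\sfs_0\leq\sfs-2$ everywhere. The finiteness of $\|v\|_j$ follows from \eqref{EqHyp} and \eqref{EqCut}.

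\pfstep{Solving near $\scri^+$.} Apply Lemma~\ref{LemmaScri} to $L_0'=\varpi^{-1}L_0\varpi$, with $m=3k$. Let $u$ be the forward solution of $\tilde L_0'u=\chi_1h$, where $\chi_1(x)$ is supported in $x\leq x_1$ and equals $1$ for $x\leq x_1/2$. Then $\|u\|_{3k}<\infty$ and
\begin{equation}\label{EqU}
 \|D^{\leq1}u\|_{k-s-4}\lesssim\|h\|_{k-s-4}.
\end{equation}

Next apply Lemma~\ref{LemmaComm} to $L_0'$, with $F_1=4q+2$, $F_2=8x/x_1-1$, $\varphi=0$ and $O'=\emptyset$. Condition (i) follows from \eqref{EqFlow}. Since $\sfH\log\lambda=O(x_1^2)$, \eqref{EqGamma} gives (iii) for all constant orders $0\leq\sfm\leq k+s$ once $x_1$ is small. Start from \eqref{EqU} and gain one order at a time, on a decreasing sequence of regions between $O_1$ and $O_0$. As $\sfs=s$ near $O_1$, we obtain
\begin{equation}\label{EqUin}
 |u|_{k+s-1,O_0}\lesssim|h|_{\sfs-2;k}+\|h\|_{k-s-4}.
\end{equation}

\pfstep{Correcting with {\rm(A2)}.} Let $\chi_2(x)$ equal $1$ near $0$ and have sufficiently small support. Put $v'=v-\varpi\chi_2u$. Then
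\[
 h':=\varpi^{-1}L_0v'=(1-\chi_2)h-[L_0',\chi_2]u
\]
vanishes for small $x$. To bound $|h'|_{\sfs_0;k}$, we need $u$ at order $\sfs_0+k+1$ on the support of $\chi_2'$.

Where $\sfs_0=-s-4$, this is provided by \eqref{EqU}. Elsewhere $\psi_0\neq0$ and $\vartheta\leq\frac14$, so $|\zeta(\pa_r)|\geq\frac34|\sigma|$ is comparable to the Euclidean length of $\zeta$. In the e3b-frame, the direction of $\zeta$ is then within $O(x)$ of $\pm\dd r/r$. At $x=0$ this direction is characteristic and has $q=-1$, so \eqref{EqUin} applies. Therefore
\[
 |h'|_{\sfs_0;k}\lesssim|h|_{\sfs-2;k}+\|h\|_{k-s-4}.
\]

Since $\sfs_0-d_\aleph\geq1-M$, \eqref{EqHyp} bounds $|v'|_{1-M;k}$ wherever $x$ is bounded below. For a cutoff $\chi$ supported where $h'=0$, \eqref{EqCut} then bounds $\|\chi v'\|_{k-M}$, and hence $|\chi v'|_{-M;k}$. The remaining piece $\varpi\chi_2u$ is bounded by \eqref{EqU}.
\end{proof}

\section{Forward solutions and tame estimates}\label{STame}

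\subsection{The estimate at late times}

Let $k>M$ and $n=k-s-1$. Define
\begin{gather*}
 X(v)=|v|_{\sfs;k}+\|v\|_n,\qquad X'(v)=|v|_{\sfs-1;k}+\|v\|_{n-1},\\
 \cF=\|\varpi^{-1}Lv\|_{k+d_0}+(1+[Q]_{k+d_0})\|t_*^{-\ell}v\|_0 .
\end{gather*}
We abbreviate $X=X(v)$ and $X'=X'(v)$. By interpolation, $X'\leq\eps X+C_\eps|v|_{-M;k}$.

For a coefficient $g$, integers $i,l\in\{0,1,2\}$, and $0\leq j\leq k$, we have
\begin{equation}\label{EqProd}
 |(V^jg)D^iV^{k-j}v|_{\sfs-l}\lesssim[g]_{d_0}\bigl(|v|_{\sfs+i-l;k-j}+\|v\|_{n-1}\bigr)+[g]_{k+d_0}\|v\|_0 .
\end{equation}
Indeed, multiplication by $V^jg$ has norm $\lesssim[g]_{j+d_1}$, where $d_1$ depends only on $s$. This settles $j\leq2s+4$. For larger $j$, the left side is $\lesssim[g]_{j+d_1}\|v\|_{n-1-(j-2s-4)}$, and \eqref{EqConvex} applies. By \eqref{EqL}, we use \eqref{EqProd} for the coefficients of $Q$ with $t_*^{-\ell}v$ or $t^{-\ell}v$ in place of $v$. Its last term is then bounded by $\cF$.

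\begin{prop}[A priori estimate]\label{PropLate}
There is $T_k$ such that $X\lesssim\cF$ whenever $v$ is supported in $t\geq T_k$ and $Lv\in C_c^\infty$.
\end{prop}
\begin{proof}
Since $Q$ has compact support, $L_0v\in C_c^\infty$. All norms of $v$ are therefore finite by Proposition~\ref{PropStat}.

\pfstep{Step 1. Two commutators.} Let $Y$ be $\psi$ times the coordinate field $\pa_r$ of the ingoing coordinates. Denote the symbols of $Z$ and $Y$ by $iz$ and $iy=i\psi\xi$. By \S\ref{SsDyn}, the symbols $\rho_\cK z,y,p$ are jointly elliptic for large $t$. Thus
\begin{equation}\label{EqDiv}
 S^m=S^{m-1}\rho_\cK z+S^{m-1}y+S^{m-2}p.
\end{equation}
In $r\geq\frac52\bhm$, where $Z$ is timelike, the middle term is not needed.

Since $Z$ preserves the Minkowskian counterpart of $p_0$, and $Y$ has bounded spatial support, both $H_{p_0}z$ and $H_{p_0}y$ lie in $r^{-1}S^2$. In $r\geq\frac52\bhm$ they therefore lie in $t^{-1}S^1z+S^0p$.

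In $r\leq3\bhm$, we have $z=-t_*\sigma$. So $H_Gz=t_*^{-1}(H_Gt_*)z$ there, and by \eqref{EqRed}, $H_{\varrho^2G}y=-\mu'y^2-4rt_*^{-1}yz$.

The contributions of $p-p_0$ lie in $t^{-\ell}S^2$, and we decompose them by \eqref{EqDiv}. Patching and quantizing, we obtain a bounded function $\kappa_0\geq0$ such that, for large $t$ and away from $r=\bhm$,
\begin{equation}\label{EqTwo}
 [L,Z],\quad [L,Y]-i\Op(\kappa_0y)Y\quad\in\quad t^{-\ell}\Psi^1Z+t^{-\ell}\Psi^1Y+\Psi^0L+\Psi^1 .
\end{equation}

\pfstep{Step 2. The commuted system.} Let $U=(Y^jZ^{k-j}v)_{0\leq j\leq k}$. By \eqref{EqTwo},
\[
 (L+A)U=(Y^jZ^{k-j}Lv)_j+\mathcal R,\qquad A\in-i\operatorname{diag}(j)\Op(\kappa_0y)+t^{-\ell}\Psi^1.
\]
Since $\pm y\geq0$ on $\Sigma_0^\pm$, the operator $A$ satisfies \eqref{EqSign}. Its seminorms depend on $k$, but involve only a fixed number of derivatives of $Q$.

The remainder $\mathcal R$ consists of multiple commutators, of terms $\Psi^1V^{\leq k-1}v$, and of terms $\Psi^0LV^{k-1}v$. In the last of these we commute $L$ onto $v$. Then \eqref{EqProd} and $|v|_{\sfs+2;k-2}\lesssim|v|_{\sfs+1;k-1}\lesssim X$ give $|\mathcal R|_{\sfs,\{r\geq r_0\}}\lesssim X+\cF$. By Proposition~\ref{PropHigh}, for each $\eps>0$ and all sufficiently large $T_k$,
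\begin{equation}\label{EqUest}
 |U|_{\sfs,\{r\geq r_1\}}\leq\eps(X+\cF)+C_\eps|v|_{-M;k}.
\end{equation}

\pfstep{Step 3. The remaining derivatives.} By \eqref{EqDiv}, $D\in\Psi^0Z+\Psi^0Y+\Psi^{-1}L+\Psi^0$. In any product $V^k$, move a factor other than $Y,Z$ to the left and substitute this expression. The errors are bounded by $|v|_{\sfs;k-1}+|LV^{k-1}v|_{\sfs-1}\lesssim X'+\cF$. After at most $k$ such substitutions,
\[
 |V^kv|_{\sfs,\{r\geq r_2\}}\lesssim|U|_{\sfs,\{r\geq r_1\}}+X'+\cF.
\]

In $r\leq r_3$, apply \eqref{EqInner} to the vector of all $V^{\leq k}v$. The single commutators form a first order operator acting on this vector. The multiple commutators are $\lesssim X'+\cF$ in $H^{s-1}$, by \eqref{EqProd}.

Where $x$ is bounded below, $|v|_{\sfs;k}$ controls $k-s=n+1$ b-derivatives. Hence \eqref{EqCut} gives $\|v\|_n\lesssim|v|_{\sfs;k}+\cF$. Altogether,
\[
 X\lesssim|U|_{\sfs,\{r\geq r_1\}}+X'+\cF,
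\]
with a constant independent of $\eps$ and of large $T_k$. Insert \eqref{EqUest} with small $\eps$, and interpolate $X'$. This gives
\begin{equation}\label{EqReg}
 X\lesssim\cF+|v|_{-M;k}.
\end{equation}

\pfstep{Step 4. Inversion of the stationary model.} Apply Proposition~\ref{PropStat} with
\[
 h=\varpi^{-1}Lv-Q_2t^{-\ell}v-Q_1t_*^{-\ell}v.
\]
By \eqref{EqProd} and \eqref{EqConvex},
\[
 |v|_{-M;k}\lesssim\cF+X(t^{-\ell}v)+X'(t_*^{-\ell}v).
\]
The second term is $\lesssim T_k^{-\ell}X$. So is the part of the third in $x\geq1$, where $t_*\sim t$. In $x\leq2$ we have $|\cdot|_{\sfm;k}\sim|\cdot|_{\sfm+k}$, so interpolation bounds the rest by $\eps X+C_\eps\|t_*^{-\ell}v\|_0$. For small $\eps$ and large $T_k$, we absorb the multiples of $X$ into \eqref{EqReg}.
\end{proof}

\subsection{Proof of Theorem~\ref{ThmMain}}\label{SsProof}

\pfstep{Step 1. Smooth, compactly supported data.} Let $h=\varpi^{-1}Lv\in C_c^\infty$. Let $k>M$ and $T\geq T_k$, and put $v^\sharp=\chi_0(t/T)v$ and $h^\sharp=\varpi^{-1}Lv^\sharp$. By \eqref{EqLocal} and \eqref{EqConvex},
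\begin{equation}\label{EqSharp}
 \|v-v^\sharp\|_k+\|h^\sharp\|_{k+d_0}\leq C_{k,T}\bigl(\|h\|_{k+d_0}+[Q]_{k+d_0+2}\|h\|_0\bigr).
\end{equation}
Proposition~\ref{PropLate} gives, with a constant independent of $T$,
\begin{equation}\label{EqFinal}
 \|v^\sharp\|_{k-s-1}\lesssim\|h^\sharp\|_{k+d_0}+(1+[Q]_{k+d_0})\|t_*^{-\ell}v^\sharp\|_0.
\end{equation}

Set $k_0=M+1$ and $d=k_0+d_0+2$. Constants may now depend on $[Q]_d$. Estimate \eqref{EqCut} for $t_*^{-\ell}Lt_*^\ell$, with $j=0$, shows that
\[
 \|t_*^{-\ell}v^\sharp\|_0\lesssim\|h^\sharp\|_0+T^{-\ell}\|v^\sharp\|_1,
\]
because $t_*\sim t$ where $x$ is bounded below. For $k=k_0$ and large $T$, we absorb the last term into \eqref{EqFinal}. With \eqref{EqSharp}, this yields $\|v\|_0\lesssim\|h\|_d$.

Now let $k\in\mathbb N_0$ be arbitrary. Insert this bound into \eqref{EqFinal}, and use \eqref{EqSharp} and \eqref{EqFinal} with $k+k_0$ in place of $k$. The result is \eqref{EqGoal}.

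\pfstep{Step 2. General data.} Translating $t_*$ by $1$ changes all norms only by constant factors, so we may assume $\mathfrak t\geq2$. Seeley's extension operator in the variable $t_*-\mathfrak t$ extends the coefficients of $Q_1,Q_2$ to functions supported in $t_*\geq\frac32$, boundedly in every norm $[\,\cdot\,]_j$. The forward solution of the extended equation vanishes outside $\Omega_*$, because the initial boundary of $\Omega_*$ is spacelike.

By cutting off and mollifying, approximate $h$ in $\|\cdot\|_{k+d}$ by smooth compactly supported functions. Likewise approximate $Q$ locally in $C^2$, increasing each $[Q]_j$, $j\leq k+d$, by at most a constant factor. Step 1 bounds the corresponding solutions uniformly. By \eqref{EqLocal} they are also locally bounded in $H^2$. A weak limit is a forward solution, so it equals $v$ by uniqueness. This proves \eqref{EqGoal}, and hence \eqref{EqMain}.

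\pfstep{Step 3. Continuity and uniformity.} If $(Q,f)$ runs through a convergent sequence, the solutions are bounded by \eqref{EqMain}. By uniqueness they converge weakly to the solution of the limiting problem. The inclusion into the weaker space in the theorem is compact, so they converge in norm there.

The number $\eps_0$ was used only in \eqref{EqGamma}, in the case $j=0$ of Lemma~\ref{LemmaScri}, and to preserve the Lorentzian signature and the time functions. The number $d$ depends only on $s$ and $d_\aleph$. The conditions on $\eps_0$ and $s$ are locally uniform in $P_0$ and do not involve $\ell$ or the constants in (A2).

Those constants enter only through \eqref{EqHyp}. All other constants are uniform over compact families of $P_0$. In the proof of Proposition~\ref{PropHigh}, one passes to a subsequence along which the stationary operators converge, and treats their difference from the limit as part of the vanishing perturbation.\qed

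\begin{thebibliography}{HMV04}

\bibitem[DR11]{DR11} M.~Dafermos and I.~Rodnianski. A proof of the uniform boundedness of solutions to the wave equation on slowly rotating Kerr backgrounds. \emph{Invent. Math.} 185 (2011).

\bibitem[DV12]{DV12} K.~Datchev and A.~Vasy. Gluing semiclassical resolvent estimates via propagation of singularities. \emph{Int. Math. Res. Not.} (2012). arXiv:1008.3964.

\bibitem[Dya15]{Dya15} S.~Dyatlov. Asymptotics of linear waves and resonances with applications to black holes. \emph{Comm. Math. Phys.} 335 (2015), 1445--1485.

\bibitem[Dya16]{Dya16} S.~Dyatlov. Spectral gaps for normally hyperbolic trapping. \emph{Ann. Inst. Fourier} 66 (2016). arXiv:1403.6401.

\bibitem[DZ19]{DZ19} S.~Dyatlov and M.~Zworski. \emph{Mathematical theory of scattering resonances}. American Mathematical Society, 2019.

\bibitem[FS11]{FS11} F.~Faure and J.~Sj\"ostrand. Upper bound on the density of Ruelle resonances for Anosov flows. \emph{Comm. Math. Phys.} 308 (2011).

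\bibitem[HMV04]{HMV04} A.~Hassell, R.~Melrose, and A.~Vasy. Spectral and scattering theory for symbolic potentials of order zero. \emph{Adv. Math.} 181 (2004).

\bibitem[HK26]{HK26} L.~He and S.~Klainerman. A physical space derivation of Morawetz-energy estimates in Kerr spacetimes for the full subextremal case. arXiv:2612.36763.

\bibitem[Hin17]{Hin17} P.~Hintz. Resonance expansions for tensor-valued waves on asymptotically Kerr--de Sitter spaces. \emph{J. Spectr. Theory} 7 (2017).

\bibitem[Hin21]{Hin21} P.~Hintz. Normally hyperbolic trapping on asymptotically stationary spacetimes. \emph{Probab. Math. Phys.} 2 (2021). arXiv:1811.07843.

\bibitem[Hin23]{Hin23} P.~Hintz. Linear waves on asymptotically flat spacetimes. I. arXiv:2302.14647.

\bibitem[Hin26a]{Hin26a} P.~Hintz. (Non-)Linear waves on asymptotically flat spacetimes. II: trapping, bound states, nonlinear applications. arXiv:2606.28008.

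\bibitem[Hin26b]{Hin26b} P.~Hintz. Nonlinear stability of subextremal Kerr black holes. arXiv:2606.28253.

\bibitem[HV23]{HV23} P.~Hintz and A.~Vasy. Microlocal analysis near null infinity in asymptotically flat spacetimes. arXiv:2302.14613.

\bibitem[HPS77]{HPS77} M.~Hirsch, C.~Pugh, and M.~Shub. \emph{Invariant manifolds}. Lecture Notes in Mathematics 583, Springer, 1977.

\bibitem[H\"or85]{Hor} L.~H\"ormander. \emph{The analysis of linear partial differential operators III}. Springer, 1985.

\bibitem[MS24]{MS24} S.~Ma and J.~Szeftel. Energy-Morawetz estimates for the wave equation in perturbations of Kerr. arXiv:2410.02341.

\bibitem[Mel94]{Mel94} R.~Melrose. Spectral and scattering theory for the Laplacian on asymptotically Euclidian spaces. In \emph{Spectral and scattering theory}, Dekker, 1994.

\bibitem[MTT12]{MTT12} J.~Metcalfe, D.~Tataru, and M.~Tohaneanu. Price's law on nonstationary spacetimes. \emph{Adv. Math.} 230 (2012). arXiv:1104.5437.

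\bibitem[Shu92]{Shu92} M.~Shubin. Spectral theory of elliptic operators on noncompact manifolds. \emph{Ast\'erisque} 207 (1992).

\bibitem[Sze26]{Sze26} J.~Szeftel. Teukolsky equations in perturbations of Kerr. arXiv:2609.40315.

\bibitem[Vas13]{Vas13} A.~Vasy. Microlocal analysis of asymptotically hyperbolic and Kerr--de Sitter spaces (with an appendix by S.~Dyatlov). \emph{Invent. Math.} 194 (2013).

\end{thebibliography}
\end{document}
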